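\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
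\renewcommand{\wr}{\mathbin{\mathrm{wr}}}

\begin{document}

\title[Faithful orbits]{Finite primitive groups and faithful orbits of subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a subgroup of a finite primitive permutation group $G$, and suppose that $H$ has fewer than $p$ minimal normal $p$-subgroups for every prime $p$. We prove that $H$ acts faithfully on one of its orbits, unless $G$ is a product action built from $\Sym(m)$ on $k$-sets with $m\geq 5k-2$, or from one of two groups of degrees $27$ and $28$. All these exceptions occur, and every finite group violating the hypothesis on $H$ embeds in an affine primitive group with no faithful orbit. The case of cyclic $H$ is the theorem of Guest and Spiga on regular cycles.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $H$ is a subgroup of a primitive permutation group $G$ on a finite set $\Omega$. An orbit of $H$ is \emph{faithful} if only the identity of $H$ fixes it pointwise, and \emph{regular} if it has $|H|$ points. The two notions agree when $H$ is abelian.

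The problem of finding conditions that force a regular orbit is due to Siemons and Zalesski~\cite{SZ}, and was studied for cyclic subgroups of classical groups in~\cite{EZ,SZ,SZ1}. Giudici, Praeger and Spiga~\cite{GPS} conjectured that a cyclic subgroup always has a regular orbit, except when $\Alt(m)^r\unlhd G\leq \Sym(m)\wr\Sym(r)$ acts on $r$-tuples of $k$-sets. They reduced this to almost simple classical groups, and Guest and Spiga~\cite[Theorem~1.1]{GS} completed the proof.

Here we determine how far this theorem extends beyond cyclic groups. The answer is governed by the following condition on the abstract group $H$:
\begin{equation}\tag{$*$}\label{star}
\text{for every prime $p$, the group $H$ has fewer than $p$ minimal normal $p$-subgroups.}
\end{equation}
The non-abelian minimal normal subgroups are unrestricted. So~\eqref{star} holds for cyclic groups, for groups with a unique minimal normal subgroup, and for all groups with trivial soluble radical.

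\begin{theorem}\label{main}
Let $G$ be a finite primitive group on $\Omega$ and let $H\leq G$ satisfy~\eqref{star}. Then either $H$ has a faithful orbit, or $\Omega=\Delta^r$ and $T^r\unlhd G\leq L\wr\Sym(r)$ in product action, where $r\geq 1$, $T$ is the socle of $L$, and one of the following holds.
\begin{enumerate}
\item[(a)] $L=\Sym(m)$ and $\Delta$ is the set of $k$-subsets of $\{1,\ldots,m\}$, with $k\geq1$ and $m\geq\max\{5,5k-2\}$.
\item[(b)] $L=\mathrm{O}_6^-(2)$ and $|\Delta|=27$, or $L=\Sp_6(2)$ and $|\Delta|=28$. Moreover, $H$ has exactly one minimal normal $2$-subgroup and exactly two minimal normal $3$-subgroups.
\end{enumerate}
Conversely, for each such $(L,\Delta)$ and each $r$, some subgroup of $L\wr\Sym(r)$ satisfies~\eqref{star} and has no faithful orbit.
\end{theorem}

Case~(b) cannot arise for cyclic $H$, so Theorem~\ref{main} contains the theorem of Guest and Spiga. No group can be added to the class defined by~\eqref{star}.

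\begin{theorem}\label{sharp}
Let $H$ be a finite group with at least $p$ minimal normal $p$-subgroups. Then, for some $d$, the primitive group $\AGL_d(p)$ has a subgroup isomorphic to $H$ with no faithful orbit.
\end{theorem}

For point stabilizers the exceptions disappear. (For the general question of faithful suborbits, which goes back to Manning, see~\cite{GoSc}.)

\begin{corollary}\label{cor}
If a point stabilizer of a finite primitive group satisfies~\eqref{star}, then it acts faithfully on one of its orbits.
\end{corollary}

From~\cite{GPS,GS} we take the division into cases and the method of adding up fixed point ratios. In our setting that sum is unbounded, as $\GL_3(2)^d\leq\AGL_{3d}(2)$ shows. So for the large families of actions we construct a suitable point instead. For the others we use published estimates, above all those of Burness and Guralnick~\cite{BGu}. The proof depends on the classification of the finite simple groups and on tabulated data about them, but needs no new machine computation.

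\section{Preliminary results}

An orbit of $H$ is faithful exactly when its points are fixed by no minimal normal subgroup of $H$. This suggests the following definition.

\begin{definition}
A set $\{N_1,\ldots,N_h\}$ of simple subgroups of a group is an \emph{admissible family} if the $N_i$ generate their direct product and, for every prime $p$, fewer than $p$ of them have order $p$. In a permutation group on $\Omega$, the family \emph{covers} $\Omega$ if every point is fixed by some $N_i$.
\end{definition}

Most of the paper is devoted to the next statement.

\begin{theorem}\label{AS}
Let $G$ be an almost simple primitive group on $\Omega$ with socle $T$, and suppose that an admissible family in $G$ covers $\Omega$. Then, up to isomorphism, either $T=\Alt(m)$ acts on $k$-sets with $m\geq 5k-2$, or $(T,|\Omega|)$ is $(\PSU_4(2),27)$ or $(\Sp_6(2),28)$ and the family has members of orders $2$, $3$ and $3$.
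\end{theorem}

\begin{notation}
We always write $h$ for the size of the family. We choose a \emph{representative} $x_i\in N_i$ of prime order and put $A=\la x_1\ra\times\cdots\times\la x_h\ra$. By default, $|x_i|$ is the largest prime divisor of $|N_i|$. This is at least $5$ if $N_i$ is non-abelian, by Burnside's theorem.

We say that the representatives are \emph{chosen in characteristic $p$} if instead, for non-abelian $N_i$, the order $|x_i|$ is the largest prime divisor of $|N_i|$ other than $p$. This prime is odd, and it is at least $5$ if $p\leq3$.

In both cases at most one representative is an involution. If there is one, we call it $t$. Conditions mentioning $t$ are void otherwise.
\end{notation}

\begin{lemma}\label{split}
Let $v_1,\ldots,v_s$ be linearly independent in $E_1\oplus\cdots\oplus E_a$. Each $v_i$ can be assigned to a summand so that, for every $b$, the vectors assigned to $E_b$ have linearly independent projections to $E_b$.
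\end{lemma}
\begin{proof}
Choose bases of the summands and a non-zero $s\times s$ minor of the matrix with rows $v_i$. Take a non-zero term in its Laplace expansion along the blocks of columns.
\end{proof}

\begin{lemma}\label{orbits}
Let $A=\la x_1\ra\times\cdots\times\la x_h\ra\leq\Sym(X)$, with each $x_i$ of prime order. Each $x_i$ can be assigned to an $A$-orbit so that the elements assigned to an orbit generate a group acting semiregularly on it. In particular, $\sum_i|x_i|\leq|X|$.
\end{lemma}
\begin{proof}
Each Sylow subgroup of $A$ embeds in the direct sum of the groups that it induces on the orbits. Apply Lemma~\ref{split}, and recall that a transitive abelian group is regular.
\end{proof}

Suppose that $y_1,\ldots,y_s$, with $s\geq1$, are the elements of odd order assigned to the orbit of $\alpha$. Then
\[
\alpha,\ \alpha^{y_1},\ \alpha^{y_1^2},\ \alpha^{y_1^2y_2},\ \alpha^{y_1^2y_2^2},\ \ldots,\ \alpha^{y_1^2\cdots y_s^2}
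\]
are $2s+1$ distinct points. We fix one such sequence in each of these orbits and call it a \emph{path}. The points in places $2i-1$, $2i$, $2i+1$ lie in one cycle of $y_i$.

\subsection{Fixed point ratios}
We write $\fpr(x)$ for the proportion of points fixed by an element or subgroup $x$. If a family covers, then $\sum_i\fpr(x_i)\geq\sum_i\fpr(N_i)\geq1$. A \emph{point} of a vector space is a $1$-subspace. We use the following weak form of~\cite[Theorem~1]{BGu} and its table of subspace actions.

\begin{theorem}\label{BG}
Let $G$ be almost simple and primitive on $\Omega$ with socle $T$, and let $x\in G$ have prime order $r$. Then
\begin{equation}\label{generic}
\fpr(x)\leq 1/(r+1)
\end{equation}
unless, up to isomorphism of $(T,\Omega)$, one of the following holds:
\begin{enumerate}
\item[(i)] $T=\Alt(m)$ acts on $k$-sets;
\item[(ii)] $T=\Alt(m)$ acts on partitions into two halves, or $T=M_{22}$; here $r=2$ and $\fpr(x)<1/2$;
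\item[(iii)] $T$ is linear or symplectic and acts on the points of its natural module;
\item[(iv)] $T$ is orthogonal of dimension at least $5$ over $\F_3$, $\Omega$ is an orbit on points, and $r=2$;
\item[(v)] $T=\PSU_4(2)$; or $T$ is $\PSU_n(2)$ $(n\geq5)$ or $\Omega_n^\pm(2)$ $(n\geq8)$ acting on an orbit of points; or $T=\Sp_n(2)$ $(n\geq6)$ acts on the quadratic forms of one type.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~1]{LS}}]\label{LS}
Let $G$ be almost simple and primitive, with socle of Lie type over $\F_q$. Suppose that the socle is not isomorphic to a group $\PSL_2(q')$, to $\PSL_4(2)$ or to $\PSU_4(2)$. Then $\fpr(x)\leq4/(3q)$ for all $x\neq1$.
\end{theorem}

\begin{lemma}\label{four}
Suppose that~\eqref{generic} holds for all elements of prime order and that an admissible family covers $\Omega$. Then $h\geq4$. If $h=4$, then three members have orders $2,3,3$, and the fourth has largest prime divisor $5$ and fixed point ratio $1/6$.
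\end{lemma}
\begin{proof}
Members of order $2$, members of order $3$ and all other members have fixed point ratio at most $1/3$, $1/4$ and $1/6$ respectively. Now $1/3+1/4+1/4+1/6=1$.
\end{proof}

\subsection{Families in classical groups}

\begin{notation}\label{classical}
Let $T$ be a simple classical group over $\F_q$, where $q=p^e$. Its natural module $V$ has dimension $n$ over $F$, where $F=\F_{q^2}$ if $T$ is unitary and $F=\F_q$ otherwise. The superscripts $\eps=+$ and $\eps=-$ on $\GL$, $\PGL$ and $\PSL$ denote linear and unitary groups. Put $\ell=n-1$ for these groups, and $\ell=\lfloor n/2\rfloor$ otherwise. We call $T$ \emph{large} if $n\geq5$, with $n\geq7$ in the orthogonal case (where $q$ is odd if $n$ is odd).

For an admissible family in $\Aut(T)$, we choose the representatives in characteristic $p$ unless we say otherwise. Among those of odd order, let $f$ lie outside $\Inndiag(T)$, let $u$ be unipotent and let $j$ be semisimple. Thus $h\leq1+u+f+j$. Let $S$ be generated by these $j$ semisimple elements. A \emph{triality} is an automorphism of $\PO_8^+(q)$ inducing a symmetry of order $3$ on the Dynkin diagram.
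\end{notation}

\begin{lemma}\label{count}
We have $u\leq p-1$, and $u=0$ if $p=2$. Not counting at most two trialities, $f\leq e-1$, and $f=0$ if $e$ is a power of $2$. Finally $|S|\leq(q+1)^\ell$, and so $j\leq\ell\log_3(q+1)$.
\end{lemma}
\begin{proof}
Non-abelian members lie in $T$. So the representatives counted by $u$ and $f$ generate members of the family. Trialities apart, those counted by $f$ have an odd prime order $s$ dividing $e$, and there are at most $s-1$ for each $s$. This gives the first two assertions.

If $T$ is symplectic or orthogonal, lift $S$ to an abelian group of isometries of odd order. Its non-trivial weights on $V\otimes\overline{F}$ form at most $\ell$ inverse pairs. If a pair lies in an orbit of length $a$ under $\lambda\mapsto\lambda^q$, then its weights have order dividing $q^a\pm1$. Hence $|S|\leq(q+1)^\ell$.

Otherwise, let $\hat S$ be the preimage of $S$ in $\GL_n^\eps(q)$ and let $Z$ be its centre. Commutators in $\hat S$ are scalars. So all irreducible constituents of $\hat S$ on $V\otimes\overline F$ have the same odd degree $d$, where $d^2=|\hat S:Z|$. Thus $Z$ has at most $n/d$ weights. If their orbits under $\lambda\mapsto\lambda^{\eps q}$ have lengths $a_i$, then $Z$ embeds in a product of cyclic groups of orders $q^{a_i}-\eps^{a_i}$. Therefore $|S|\leq d^2(q+1)^{n/d-1}$. Finally, $d^2\leq3^{d-1}\leq(q+1)^{n-n/d}$.
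\end{proof}

\section{A reduction to almost simple groups}

\begin{proposition}\label{affine}
No admissible family in $\AGL_d(p)$ covers $V=\F_p^d$.
\end{proposition}
\begin{proof}
Choose the representatives in characteristic $p$. Those of order prime to $p$ generate a $p'$-group $S$. It has a fixed point, which we take as the origin. Write $V=V_0\oplus V_1\oplus\cdots\oplus V_a$, where $V_0=C_V(S)$ and the other $V_i$ are the non-trivial homogeneous components of $S$. Since $A$ centralizes $S$, its linear parts preserve each $V_i$ and its translation parts lie in $V_0$.

At most $p-1$ representatives have order $p$, and each fixes at most $|V|/p$ vectors. So some $v$ is moved by all of them. Replace each zero component of $v$ in $V_1,\ldots,V_a$ by a non-zero vector. This does not enlarge the stabilizer of $v$ in $A$. An element of $S$ fixing the new vector is trivial on every $V_i$. Hence all the representatives move it.
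\end{proof}

\begin{proposition}\label{product}
Let $L\leq\Sym(\Delta)$ with $|\Delta|\geq5$. If an admissible family in $L\wr\Sym(r)$ covers $\Delta^r$, then some subfamily is isomorphic, member by member, to an admissible family in $L$ that covers $\Delta$.
\end{proposition}
\begin{proof}
Let $B$ be the product of the members. As a $B$-set, $\Delta^r=\prod_O\Delta^O$, where $O$ runs over the $B$-orbits on the coordinates. Fix $c_O\in O$. Call a member \emph{basic} if it lies in $L^r$, and assign each non-basic member to an orbit $O$ on which it acts non-trivially.

A normal subgroup of $B$ contained in $L^r$ is trivial if it projects trivially to every coordinate $c_O$. So we can assign each non-abelian basic member to an orbit $O$ such that its projection to $c_O$ is injective. For each prime $p$, the basic members of order $p$ generate a central subgroup of $B$, which embeds in the product of its projections. We assign these members by Lemma~\ref{split}. For every $O$, the basic members assigned to $O$ now project isomorphically onto an admissible family in $L$.

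Suppose that none of these families covers $\Delta$. It suffices to find, for each $O$, a point of $\Delta^O$ moved by all the members assigned to $O$. Choose its coordinate $c_O$ to be moved by the basic ones. If $|O|=1$, we are done. Otherwise choose the remaining coordinates uniformly at random.

A non-basic member assigned to $O$ is normal in $B$, so all its orbits on $O$ have the same length, which is at least $2$. It therefore fixes our point with probability at most $5^{-|O|/2}$. At most $\sum_{p\mid|O|}(p-1)<|O|$ such members are abelian. At most $|O|/5$ are non-abelian, by Lemma~\ref{orbits}. Since $\frac65|O|\,5^{-|O|/2}<1$, a suitable point exists.
\end{proof}

Let $T$ be a non-abelian simple group and let $s\geq2$. The diagonal group $D(T,s)$ consists of the elements $x=(a_1,\ldots,a_s)\sigma$ of $\Aut(T)\wr\Sym(s)$ with all $a_i$ congruent modulo $T$. It acts on the tuples $g\in T^s$ taken modulo simultaneous left multiplication. The element $x$ fixes the class of $g$ if and only if
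\begin{equation}\label{diag}
g(i^\sigma)^{-1}g(k^\sigma)=a_i^{-1}g(i)^{-1}g(k)a_k\quad\text{for all $i,k$.}
\end{equation}

\begin{proposition}\label{diagonal}
No admissible family in $D(T,s)$ covers its domain.
\end{proposition}
\begin{proof}
Let $x$ have prime order $p$ and fix the class of $g$, and put $d=g(i)^{-1}g(k)$. As in~\cite[Section~5]{GPS}, equation~\eqref{diag} has three consequences.
\begin{enumerate}
\item[(D1)] If $\sigma=1$, then $a_k=d^{-1}a_id$. So $g(i)$ leaves at most $|C_T(a_i)|$ choices for $g(k)$.
\item[(D2)] If $p$ is odd, then the values of $g$ at any two points of a $p$-cycle of $\sigma$ determine its values on that cycle. (Use the power of $x$ taking one point to the other.)
\item[(D3)] If $p=2$ and $\sigma$ swaps $i$ and $k$, then $a_ia_k=1$ and $(da_k)^2=1$. The solutions $d$ correspond to the elements of $T$ inverted by a fixed automorphism. By~\cite{Potter} there are at most $4|T|/15$ of them.
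\end{enumerate}

Discard the members without fixed points, and call a member \emph{basic} if its image in $\Sym(s)$ is trivial. By~(D1), each basic member projects injectively to the first coordinate. Let $c\geq5$ be the least size of a $T$-class containing the first coordinate of a basic representative. (If there are no basic members, omit the terms involving $c$ below.) These first coordinates commute, so the group that they generate acts on that class by conjugation, and the action is faithful.

Apply Lemma~\ref{orbits} to the first coordinates coming from the non-abelian basic members and from one basic member of each prime order $p$ that occurs. Their orders sum to at most $c$. As at most $p-1$ members have order $p$, there are at most $c-1$ basic members.

Suppose that $s=2$. By~(D1), each basic member has fixed point ratio at most $1/c$. So we may assume that some member is not basic. It must be $\la t\ra$. The other representatives have odd order and commute with $t$, so their first coordinates generate a direct product. By Lemma~\ref{orbits} there are at most $c/3$ of them. Hence $\sum_i\fpr(x_i)\leq1/3+4/15<1$.

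Suppose that $s\geq3$. The product of the non-abelian non-basic members embeds in $\Sym(s)$. Order the coordinates by first listing the paths of their representatives. Choose the values of $g$ in this order. By~(D2), each of these representatives moves the class of $g$ provided that one value is avoided at the last of its three consecutive points. At most one value is forbidden at each coordinate, and we choose uniformly among the others.

Given the earlier choices, each value then has probability at most $1/(|T|-1)$, and $|T|\geq60$. By~(D1)--(D3), the probability that one of the remaining members fixes the class of $g$ is at most
\[
(c-1)\Bigl(\frac{60}{59c}\Bigr)^2+\sum_{p\geq3}\frac{p-1}{59^{p-2}}+\frac{60}{59}\cdot\frac4{15}<0.17+0.04+0.28<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~$\ref{main}$, assuming Theorem~$\ref{AS}$]
No two minimal normal $p$-subgroups of $H$ are $H$-isomorphic, since their product would contain at least $p+1$ of them. So the product of all the minimal normal subgroups of $H$ is direct. Choose a simple direct factor of each. These form an admissible family, which covers $\Omega$ if $H$ has no faithful orbit.

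By the O'Nan--Scott theorem~\cite[Chapter~4]{DM}, either $G$ is affine, or $G\leq L\wr\Sym(r)$ in product action with $r\geq1$. In the latter case either $L=D(T,s)$, or $L$ is almost simple and primitive with socle $T$ and $T^r\unlhd G$. (Twisted wreath products lie in $D(T,2)\wr\Sym(r)$.) Now apply Propositions~\ref{affine}--\ref{diagonal} and Theorem~\ref{AS}, and replace $L$ by the normalizer of $T$ in $\Sym(\Delta)$.
\end{proof}

\section{Alternating, sporadic and exceptional groups}

In this section and the next three, $G$ is almost simple and primitive on $\Omega$ with socle $T$, and we are given an admissible family in $G$.

\begin{proposition}\label{alt}
Theorem~$\ref{AS}$ holds for $T=\Alt(m)$.
\end{proposition}
\begin{proof}
If $G\leq\Sym(m)$, we apply Lemma~\ref{orbits} to the action of $A$ on $\{1,\ldots,m\}$. It gives $m\geq5h-7$.

\smallskip
\noindent\textsc{Subsets.} Let $\Omega$ consist of $k$-sets, where $2k<m<5k-2$. Then $h\leq k$. Choose a base point in each $A$-orbit, and let $\alpha_i$ be the base point of the orbit to which $x_i$ is assigned. The sets $\{\alpha_i\}_i$ and $\{\alpha_i^{x_i}\}_i$ are disjoint and have at most $k$ points each. A $k$-set containing the first and missing the second is moved by every $x_i$.

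\smallskip
Now suppose that the action is not isomorphic to one on subsets. If $m\leq12$, then $h\leq3$; this is also true in $\Aut(\Alt(6))$. By Theorem~\ref{BG}, involutions have fixed point ratio less than $1/2$, and elements of odd prime order have ratio at most $1/4$. (The projective actions of degrees $6$, $10$ and $15$ also satisfy these bounds.) So the family does not cover. From now on $m\geq13$.

\smallskip
\noindent\textsc{Partitions.} Let $\Omega$ consist of the partitions into $b\geq2$ parts of size $a\geq2$. Colour the places $1,\ldots,m$ by writing $\lfloor a/2\rfloor$ copies of the word $1,1,2,2,\ldots,b,b$, followed by $1,2,\ldots,b$ if $a$ is odd. Each ordering of the points then defines an element of $\Omega$. Put $m'=m$ if $a$ is even, and $m'=m-b+1$ if $a$ is odd. For $i<m'$, places $i$ and $i+1$ have the same colour if and only if $i$ is odd.

If an element of prime order fixes a partition, each of its cycles lies in one part or meets every part at most once. But three consecutive places among the first $m'$ carry exactly two colours. So the representatives of odd order move our partition if each path occupies consecutive places among the first $m'$.

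Let $g$ be the number of these representatives; we may assume that $g\geq1$. Their orders sum to at least $5g-4$, so $m\geq5g-4$. List the paths one after another, using at most $3g$ places. If $t$ exists, modify the list as follows.

Suppose that $t$ acts non-trivially on an orbit containing a path, and that this path ends with $\alpha,\alpha^y,\alpha^{y^2}$. The points $\alpha^t$ and $\alpha^{yt}$ lie on no path. Insert them immediately after this one. The pair $\{\alpha,\alpha^y\}$ and its image under $t$ are three places apart, so exactly one of them lies within a part. Thus $t$ moves the partition. The length of this orbit is at least twice the product of the odd orders assigned to it. Hence $m\geq5g-1$, and we have used at most $3g+2$ places.

Otherwise $t$ fixes every path pointwise. Insert a point $\beta$ moved by $t$ at the start of the list, and reserve place $m$ for $\beta^t$. The first two points lie in one part and their images under $t$ do not. Here $m\geq5g-2$, and we have used at most $3g+1$ initial places.

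In every case the list has length at most $\min\{m,(3m+13)/5\}$. If $a$ is odd, then $b\leq m/3$ and $(3m+13)/5<2m/3+2\leq m'+1$. So the list fits into the first $m'$ places.

\smallskip
\noindent\textsc{Primitive stabilizers.} Here the stabilizer of an element of $\Omega$ is a primitive group of degree $m$ not containing $\Alt(m)$. Its non-identity elements move at least $7$ points. For $m\geq17$ this follows from the lower bound $2(\sqrt m-1)$ in~\cite{LS}. For $13\leq m\leq16$ it follows from the list of primitive groups~\cite[Appendix~B]{DM}.

Let $x$ have prime order and move $\alpha$. Consider the $m$ conjugates $x^{(\alpha\,\beta)}$, where $(\alpha\,\alpha)=1$. Those given by $\beta\neq\gamma$ coincide only if $\{\alpha,\beta,\gamma\}$ is a cycle of $x$, so at least $m-1$ of them are distinct. Any two are conjugate by a transposition or a $3$-cycle, so their quotient moves at most $6$ points. Hence distinct ones have no common fixed point in $\Omega$, and $\fpr(x)\leq1/(m-1)$. As $h\leq m/2$, the family does not cover.
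\end{proof}

\begin{proposition}
If $T$ is sporadic, the family does not cover $\Omega$.
\end{proposition}
\begin{proof}
If $h\geq4$, then $A$ contains and centralizes an element of prime order at least $5$. Inspection of these centralizers in~\cite{ATLAS} and~\cite[Table~5.3]{GLS} shows that $h\leq4$, and that $h\leq3$ if $T=M_{22}$. Suppose that the family covers. By Theorem~\ref{BG} and Lemma~\ref{four}, there is $z\in T$ of order $5$ with $\fpr(z)=1/6$ and with $|C_T(z)|$ divisible by $45$. The last condition forces $T$ to be one of
\[
\mathrm{Suz},\ \mathrm{O'N},\ \mathrm{Co}_1,\ \mathrm{HN},\ \mathrm{Ly},\ \mathrm{Fi}_{23},\ \mathrm{Fi}_{24}',\ \mathbb B,\ \mathbb M.
\]
In these groups $|\chi(z)|\leq\chi(1)/10$ for every non-principal irreducible character $\chi$, by~\cite{ATLAS}. So $\fpr(z)\leq1/10+1/|\Omega|<1/6$, a contradiction.
\end{proof}

\begin{proposition}\label{exceptional}
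If $T$ is an exceptional group of Lie type over $\F_q$, not isomorphic to a classical group, then the family does not cover $\Omega$.
\end{proposition}
\begin{proof}
By~\cite[Theorem~1]{LLS}, we have $\fpr(x)\leq1/\kappa$ for $x\neq1$, where we may take
\[
\kappa=\begin{cases}
(q^2+1)/(q^{2/3}+1)&\text{for ${}^2B_2(q)$,}\\
52/7&\text{for $G_2(4)$,}\\
q^2-q+1&\text{for ${}^2G_2(q)$ and the other groups $G_2(q)$,}\\
q^6-q^3+1&\text{for $E_7(q)$ and $E_8(q)$,}\\
q^4-q^2+1&\text{otherwise.}
\end{cases}
\]
Let $\lambda$ be the number of prime factors of $|\Aut(T)|$ that exceed $3$, counted with multiplicity. Then $h\leq3+\lambda$, so it is enough to show that $3+\lambda<\kappa$. If $D$ is the degree in $q$ of the order formula for $T$, then $5^\lambda<q^{D+1}$. This suffices unless $q=2$ or $T$ is $G_2(3)$ or $G_2(4)$. For the groups
\[
G_2(3),\ G_2(4),\ {}^2F_4(2)',\ {}^3D_4(2),\ F_4(2),\ {}^2E_6(2),\ E_6(2),\ E_7(2),\ E_8(2)
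\]
the values of $\lambda$ are $2,4,3,3,6,8,9,13,25$, and again $3+\lambda<\kappa$.
\end{proof}

\section{Classical groups of small dimension}\label{sec:small}

Actions on all the points of a space of dimension at least $3$ are dealt with in Proposition~\ref{points}, whose proof is independent of Sections~\ref{sec:small}--\ref{sec:subspace}. We exclude them in this section. In view of the exceptional isomorphisms and Proposition~\ref{alt}, the next three results treat all the remaining classical groups that are not large.

\begin{proposition}
Theorem~$\ref{AS}$ holds for $T=\PSU_4(2)\cong\PSp_4(3)$.
\end{proposition}
\begin{proof}
An element of order $5$ has centralizer of order $10$ in $\Aut(T)$. So the orders of the representatives form a sublist of $(2,5)$ or of $(2,3,3)$. By~\cite{ATLAS}, in each of the five primitive actions an element of order $5$ fixes at most two points, and the other fixed point numbers are bounded as follows.
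\[
\begin{array}{l|ccccc}
|\Omega|&27&36&40&40&45\\\hline
\text{order }2&15&16&8&16&15\\
\text{order }3&9&6&13&7&9
\end{array}
\]
The total can reach $|\Omega|$ only for the list $(2,3,3)$ in degree $27$.
\end{proof}

\begin{proposition}
If $T=\PSL_2(q)$ with $q\geq7$ and $q\neq9$, the family does not cover $\Omega$.
\end{proposition}
\begin{proof}
Here we use the default representatives. Put $A_0=A\cap\PGL_2(q)$ and $s=|A:A_0|$. As $A$ has square-free exponent, $A=A_0\times\la\varphi\ra$ with $|\varphi|=s$. By Lang's theorem, $\varphi$ is conjugate to a standard field automorphism. So $A_0$ is an abelian subgroup of $\PGL_2(q^{1/s})$ with at most one involution. It is therefore cyclic or a $p$-group, and
\begin{equation}\label{L2}
|A|\leq s(q^{1/s}+1)\leq q+1.
\end{equation}
Thus $h\leq2$ for $q<17$, $h\leq3$ for $q<89$, and $h\leq\log_2(q+1)$ in general. It follows that $h(\sqrt q+1)<q+1$. This settles the action on the projective line, where a non-identity element fixes at most $\sqrt q+1$ points.

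In the other actions~\eqref{generic} holds. Suppose that the family covers. If $q<449$, then $|A|<2\cdot3^2\cdot5^2$. So Lemma~\ref{four} gives $h=4$ and $A\cong C_2\times C_3^2\times C_5$. Then $s>1$, and~\eqref{L2} gives $|A|<90$, a contradiction.

Let $q\geq449$ and let $x$ have odd prime order. Every non-principal constituent $\chi$ of the permutation character of $T\la x\ra$ satisfies $\chi(1)\geq(q-1)/2$. Also $|\chi(x)|^2\leq|C_T(x)|\leq q+1$, by column orthogonality applied to the twists of $\chi$ by the characters of $T\la x\ra/T$. Since $|\Omega|\geq q+1$, we obtain
\[
\sum_i\fpr(x_i)\leq\frac13+\log_3(q+1)\left(\frac1{q+1}+\frac{2\sqrt{q+1}}{q-1}\right)<1.\qedhere
\]
\end{proof}

\begin{proposition}
Let $T$ be $\PSL_3^\eps(q)$ or $\PSL_4^\eps(q)$ with $q\geq3$, or $\PSp_4(q)$ with $q\geq4$. Then the family does not cover $\Omega$.
\end{proposition}
\begin{proof}
We use Notation~\ref{classical}. We have $\Inndiag(T)\leq\PGL_n^\eps(q)$, with $\eps=+$ in the symplectic case. This group has $p$-rank at most $4e$, so $u\leq\min\{p-1,4e\}$. By Theorem~\ref{LS} we are done if $h<3q/4$. For $q\geq19$ this follows from Lemma~\ref{count}, because $u+f\leq q/4$ and $1+3\log_3(q+1)<q/2$. For $q=16$ and $q=17$ we get $h\leq8$ and $h\leq12$, which also suffice. So let $q\leq13$. We claim that
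\begin{equation}\label{rank}
j\leq3,\quad\text{and}\quad u\leq(3-j)e\ \text{ if }j>0.
\end{equation}

If the preimage $\hat S$ of $S$ in $\GL_n^\eps(q)$ is non-abelian, then $n=3$ and $S\cong C_3^2$ is self-centralizing. So $j=2$ and $u=0$. Otherwise, let $a$ be the number of weights of $\hat S$, and let $a_1,\ldots,a_b$ be the lengths of their orbits under $\lambda\mapsto\lambda^{\eps q}$. Then $S$ embeds in a group with a series of cyclic factors: $b-1$ of order $q-\eps$, and one of order $(q^{a_i}-\eps^{a_i})/(q-\eps)$ for each $i$. For $q\leq13$, the numbers $q\pm1$ have at most one odd prime divisor, while $q^2+1$ and $q^2\pm q+1$ have at most two. Hence $j\leq a-1$.

The unipotent representatives lift to the centralizer of $\hat S$. This is a product of general linear and unitary groups, and its $p$-rank is at most $(n-a)e$ when $a\geq2$. This proves~\eqref{rank}.

For $q\in\{7,11,13\}$ we now have $h\leq5<3q/4$, and for $q=9$ we have $h\leq6<3q/4$. Let $q=8$. If $f=0$, then $h\leq4$. If $f>0$, then $S$ centralizes a field automorphism and lies in a group over $\F_2$. So $|S|\leq27$, $j\leq2$ and $h\leq5<3q/4$.

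For $q\leq5$ we also use Theorem~\ref{BG}. If $q=5$, then either $h\leq4$ or the members have orders $2,5,5,5,5$. As $\fpr(t)\leq4/15$, in both cases $\sum_i\fpr(N_i)\leq14/15$.

If $q=4$, then $h\leq4$. By Lemma~\ref{four}, a covering family would contain $t$ and have $|S|=45$. Then $T=\PSL_4^\eps(4)$ and $a=4$, so $C_T(S)$ has odd order and $t\notin T$. Hence $C_T(t)$ embeds in $\PSL_4(2)$, $\PSU_4(2)$ or $\Sp_4(4)$. Lemma~\ref{count} for these groups gives $|S|\leq27$, a contradiction.

Finally let $q=3$. If $j>0$, then some $a_i\geq3$, because $q^2-1=8$. So $a=n$ and $u=0$. Thus $\sum_i\fpr(x_i)$ is at most $4/9+3/6$ if $j>0$, and at most $4/9+2/4$ if $j=0$. Both numbers are less than $1$.
\end{proof}

\section{Non-subspace actions of classical groups}

Recall that $G$ has a \emph{subspace action} if every maximal subgroup of $T$ containing a point stabilizer of $T$ is reducible on $V$, or is $\mathrm O_n^\pm(q)$ in $\Sp_n(q)$ with $q$ even.

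\begin{proposition}\label{nonsubspace}
Let $T$ be large. Suppose that the action is not isomorphic to a subspace action. Then the family does not cover $\Omega$.
\end{proposition}
\begin{proof}
In this proof only, we regard $\Sp_6(q)$ with $q$ even as $\Omega_7(q)$. Define $\eta$, $c$ and $c'$ by the following table.
\[
\begin{array}{l|ccc}
T&\eta&c&c'\\\hline
\PSL_n^\eps(q),\ n\neq6&1/4&3q^{2n-2}/4&q^{6n-12}/4\\
\PSL_6^\eps(q)&1/6&3q^{10}/4&q^{24}/4\\
\PSp_n(q)&1/4&(q^n-1)/2&q^{4n-8}/4\\
\text{orthogonal}&1/5&q^{2n-6}&q^{4n-12}/4
\end{array}
\]
Burness~\cite[I, Theorem~1]{Bur} proved that $\fpr(x)<|x^G|^{-1/2+1/n+\iota}$ for $x$ of prime order, with $\iota$ given in~\cite[I, Table~1]{Bur}. The action of $\PO_8^+(q)$ on the cosets of an irreducible $\Omega_7(q)$ is isomorphic, by triality, to a subspace action. In all other cases the values of $\iota$ give
\[
\fpr(x)<|x^T|^{-\eta}.
\]
Moreover, \eqref{generic} holds by Theorem~\ref{BG}.

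We need two consequences of the centralizer orders listed in~\cite[Chapter~3]{BGi}. Let $x\in\Aut(T)$ have prime order $r$.
\begin{itemize}
\item If $q\geq4$, then $|x^T|\geq c$, provided that $r$ is odd when $T$ is orthogonal. The smallest of these classes consist of long root elements or of pseudoreflections.
\item If $q\leq3$ and $r\geq5$, then $|x^T|\geq c'$. Here $r\nmid q(q^2-1)$. So a lift of $x$ of order $r$ has fixed space of codimension at least $3$, and at least $4$ if $T$ is symplectic or orthogonal. The exponent of $q$ in $c'$ is the resulting lower bound for the dimension of the class.
\end{itemize}

Suppose that $q\geq4$, and put $J=\lfloor\ell\log_3(q+1)\rfloor$. It suffices to have $1+u+f+J\leq c^\eta$ if $T$ is not orthogonal. If $T$ is orthogonal, it suffices to have $u+f+J\leq2c^\eta/3$, because $\fpr(t)\leq1/3$. By Lemma~\ref{count}, $u+f\leq q-1$, and $u+f=0$ when $q=4$; for $\PO_8^+(q)$ we add $2$ to these bounds. With these estimates the required inequalities hold for all $n$ and $q$. The closest cases are $\PSL_6^\eps(5)$, $\PSp_6(5)$ and $\Omega_7(5)$. There the left sides are at most $13$, $9$ and $8$, and the right sides exceed $13.9$, $9.4$ and $8.7$.

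Suppose that $q\leq3$. The representatives of orders $2$ and $3$ contribute at most $5/6$ to $\sum_i\fpr(x_i)$. If there are $g$ others, it suffices to have $6g\leq(c')^\eta$. By Lemma~\ref{count}, $g\leq\lfloor\ell\log_5(q+1)\rfloor$. This is enough unless $T$ is $\PSL_6^\eps(2)$ or $\Sp_6(2)$, and then $25\nmid|T|$. For $\PSL_6^\eps(2)$ we have $5\cdot7^2>3^5$, so $g\leq2$, while $(c')^\eta>12$. For $\Sp_6(2)$ we have $5\cdot7>3^3$, so $g\leq1$, while $(c')^\eta>6$.
\end{proof}

\section{A reduction for subspace actions}\label{sec:subspace}

Let $T$ be large. The primitive subspace actions are known~\cite{BHR,Kl,KL}; those in which a point stabilizer of $T$ is not maximal are collected in the last section of~\cite{GS}. Up to an automorphism of $T$, they are as follows.

\begin{description}
\item[Case (i)] $\Omega$ is a $T$-orbit on points of $V$.
\item[Case (ii)] $T=\Sp_n(q)$ with $q$ even, and $\Omega$ consists of the quadratic forms of one type that polarize to the symplectic form.
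\item[Case (iii)] $G$ acts semilinearly, and $\Omega$ is a $T$-orbit on totally singular or non-degenerate $d$-subspaces, where $2\leq d\leq n/2$. (For linear $T$, all subspaces are totally singular.)
\item[Case (iv)] $\Omega$ consists of pairs $\{U,U'\}$ taken from two $T$-orbits of subspaces that are interchanged by $G$. Either $T$ is linear and $U$, $U'$ are incident or complementary, of dimensions $d<n/2$ and $n-d$; or $T=\PO_n^+(q)$ with $n/2$ odd, and $U$, $U'$ are complementary and totally singular.
\item[Case (v)] $T$ is linear, $\Omega$ consists of the $(n/2)$-subspaces and $G$ contains a duality; or $T$ is orthogonal, $qn/2$ is odd, $\Omega$ consists of the pairs $\{U,U^\perp\}$ of non-isometric non-degenerate $(n/2)$-subspaces, and $G$ interchanges their isometry types.
\item[Case (vi)] $T=\PO_8^+(q)$ and $G$ contains a triality. The set $\Omega$ consists of the totally singular $2$-subspaces, or of the flags formed by a singular point and a totally singular $4$-subspace from each of the two families.
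\end{description}

\begin{proposition}\label{reduction}
Proposition~$\ref{points}$ below implies that the family does not cover $\Omega$ in Cases~{\rm(iii)--(vi)}.
\end{proposition}
\begin{proof}
If no representative is a triality, Lemma~\ref{count} gives $h\leq q+\ell\log_3(q+1)$. For $q=2$ it gives $h\leq\ell+1$, and even $h\leq4$ when $\ell=4$, since $3^2\cdot5^2>3^4$. Consequently
\begin{equation}\label{hbound}
h\leq q^{\max\{2,\ell-2\}},\qquad\text{and}\qquad h+q-1\leq q^{\lceil n/2\rceil}\ \text{ if $T$ is linear.}
\end{equation}

\noindent\textsc{Case (iii).} By Proposition~\ref{points} and Witt's lemma, some $U_0\in\Omega$ contains a point $\la v\ra$ that is moved by every representative. Choose $U\in\Omega$ containing $v$ at random. If $x_i$ fixes $U$, then $U$ contains $\la w\ra=\la v\ra^{x_i}\neq\la v\ra$. It suffices to show that this has probability less than $1/h$.

If $T$ is linear, choose $U$ uniformly. The probability is $(q^{d-1}-1)/(q^{n-1}-1)<q^{d-n}\leq1/h$.

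If $T$ is not linear and $U$ is totally singular, again choose $U$ uniformly. The probability is at most the proportion of the singular points of $v^\perp/\la v\ra$ that lie in one maximal totally singular subspace. This proportion is $1/(q^{\ell-2}+1)$ if $T$ is $\PO_n^+(q)$ or is unitary with $n$ even, and $1/(q^{\ell-1}+1)$ otherwise. By~\eqref{hbound} it is less than $1/h$.

If $U$ is non-degenerate, let $I$ be the group of isometries fixing $v$, and take $U=U_0^g$ with $g$ uniform in $I$. The probability is $|w^I\cap U_0|/|w^I|$. If $w'\in w^I\cap U_0$ and $z\in U_0^\perp$ is singular, then $w'+z\in w^I$ by Witt's lemma. So the probability is at most $1/\sigma$, where $\sigma$ is the number of singular vectors in $U_0^\perp$, including $0$. Put $d'=n-d\geq n/2$. Then $\sigma=q^{d'}$, $\sigma>q^{2d'-2}$ or $\sigma>q^{d'-2}$, according as $T$ is symplectic, unitary or orthogonal. In each case $\sigma>h$ by~\eqref{hbound}.

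This argument did not use primitivity, so it is available in the next two cases.

\smallskip
\noindent\textsc{Case (iv).} Only $t$ can interchange the two orbits. By the previous case, or by Proposition~\ref{points} if $d=1$, there is a subspace $U$ moved by all the representatives that preserve them. It has more than one partner $U'$. Choose $U'\neq U^t$. Then every representative moves $\{U,U'\}$.

\smallskip
\noindent\textsc{Case (v).} We may assume that $t$ is a duality, respectively that $t$ interchanges the isometry types. We choose $U$ as in Case~(iii).

In the linear case, choose $v$ for the representatives other than $t$. If $t$ fixes $U$, then $U$ lies in the hyperplane $\la v\ra^t$. This has probability less than $q^{1-n/2}$. The total probability is less than $(h-1+q)q^{-n/2}\leq1$.

In the orthogonal case, take $v$ singular with $\la v\ra$ moved by all the representatives, and let $\la w\ra=\la v\ra^t$. If $t$ fixes $\{U,U^\perp\}$, then $w\in U^\perp$. For $w'\in w^I\cap U_0^\perp$, all $q$ vectors $w'+\beta v$ lie in $w^I$. So this event has probability at most $1/q$. Here $\sigma=q^{\ell-1}$ and $h\leq q^{\ell-2}$, so the total probability is at most $2/q<1$.

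\smallskip
\noindent\textsc{Case (vi).} At most two representatives are trialities, and there are at most $q^2$ others. After conjugating in $\Aut(T)$, we may assume that the others act semilinearly. Choose a singular point $\alpha$ that they all move. Each of them fixes no flag containing $\alpha$, and at most one $2$-subspace containing $\alpha$.

A triality $y$ maps $\alpha$ to $4$-subspaces $\alpha^y$ and $\alpha^{y^2}$ from different families. The only flag containing $\alpha$ that $y$ can fix is $\{\alpha,\alpha^y,\alpha^{y^2}\}$. A $2$-subspace containing $\alpha$ and fixed by $y$ lies in $\alpha^y\cap\alpha^{y^2}$, so there are at most $q+1$ of these. But $\alpha$ lies in more than two flags, and in $(q^2+1)(q^2+q+1)>q^2+2(q+1)$ totally singular $2$-subspaces.
\end{proof}

\section{Case (i): action on $1$-subspaces}

In this section $V$ carries the zero form with $n\geq3$, a non-degenerate Hermitian form with $n\geq5$, or a non-degenerate quadratic form with $n\geq7$. Symplectic groups are treated as subgroups of linear groups. We write $Q(v)$ for $0$, for $(v,v)$, or for the value of the quadratic form, respectively. Thus $Q(v)\in\F_q$, and $v$ is singular if $Q(v)=0$. A subspace is \emph{anisotropic} if it has no non-zero singular vector. Its dimension is then at most $0$, $1$ or $2$ in the three cases.

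\begin{proposition}\label{points}
Consider an admissible family in the projective semisimilarity group of $V$, with representatives chosen in characteristic $p$. Let $c$ be a value of $Q$ on $V\setminus\{0\}$. Then there is $v\neq0$ with $Q(v)=c$ such that every representative moves $\la v\ra$.
\end{proposition}

Let $\Omega=\{\la v\ra\mid v\neq0,\ Q(v)=c\}$. The simple group $T$ of the form is primitive on $\Omega$. A representative that does not preserve $\Omega$ moves all its points, and can be discarded.

Suppose that the proposition is false. After discarding further members, we may assume that the fixed point sets of the representatives cover $\Omega$ and that none of them is redundant. We write $\hat y$ for a semilinear lift of $y\in A$. We call a representative \emph{semisimple} if it has a linear lift and order different from $p$, and \emph{unipotent} if it has a linear lift and order $p$.

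\begin{lemma}\label{perturb}
Every semisimple representative $x$ lifts to an isometry $\hat x$ of the same order such that $W_x=[V,\hat x]$ is anisotropic. In particular, there is no such $x$ in the linear case.
\end{lemma}
\begin{proof}
Take $\la v\ra\in\Omega$ fixed by $x$ and by no other representative. Choose $\hat x$ fixing $v$; it has the same order as $x$. Then $V=V_0\oplus W$, where $V_0=C_V(\hat x)$ and $W=[V,\hat x]\neq0$. Put $d=\dim V_0$.

For $y\in A$, the map $\hat y^{-1}\hat x\hat y$ is a scalar multiple of $\hat x$. So $A$ permutes the primary components of $\hat x$, and an element stabilizing $V_0$ also stabilizes $W$. Let $\mathcal O$ be the $A$-orbit of $V_0$. It consists of eigenspaces of dimension $d$. Let $W'$ be the sum of the primary components outside $\mathcal O$.

Let $w\in W\cap v^\perp$ be non-zero and singular. Then $\la v+w\ra\in\Omega$, and $x$ moves this point. So does every other representative that stabilizes $V_0$, since it moves $\la v\ra$. A representative $y$ that does not stabilize $V_0$ has no fixed point on $\mathcal O$. If $y$ fixes $\la v+w\ra$, then it stabilizes the set $\mathcal S$ of members of $\mathcal O$ in which $v+w$ has a non-zero component. Hence no representative fixes $\la v+w\ra$, and we have a contradiction, in each of the following situations:
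\begin{enumerate}
\item[(P1)] $w\in W'$;
\item[(P2)] $w$ lies in one member of $\mathcal O\setminus\{V_0\}$, and $w\notin\la v\ra^t$;
\item[(P3)] $|\mathcal S|=3$, and $\mathcal S$ is not a cycle of an element of $A$.
\end{enumerate}
We look for such a $w$.

In the linear case (P1) is available if $W'\neq0$. Otherwise (P2) is available, because $n\geq3$. In the other cases $\hat x$ is a similarity, say with multiplier $\mu\in\F_q^*$.

\smallskip
\noindent\textsc{Case $\mu=1$.} Here $V=V_0\perp W$, and the members of $\mathcal O$ are non-degenerate and mutually orthogonal. If $|\mathcal O|=1$, then $W'=W$. So either $W$ is anisotropic, as required, or (P1) is available.

Let $|\mathcal O|>1$. In the orthogonal case, non-degenerate eigenspaces have eigenvalue $\pm1$, so $x=t$ and $|\mathcal O|=2$. But $t$ then stabilizes $V_0$, so $|\mathcal O|$ is odd. Thus $V$ is unitary. If $d\geq2$, each member of $\mathcal O$ contains at least three singular points, and (P2) is available. If $\dim W'\geq2$, then (P1) is available. Otherwise $d=1$ and $|\mathcal O|\geq n-1\geq4$. Since $A$ induces a regular group on $\mathcal O$, two members of $\mathcal O$ lie in at most one cycle of length $3$. So there is a $3$-set $\{V_0,V_1,V_2\}\subseteq\mathcal O$ that is not a cycle. A singular $w\neq0$ in $V_1\perp V_2$ gives (P3).

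\smallskip
\noindent\textsc{Case $\mu\neq1$.} Here $q>2$. The members of $\mathcal O$ are totally singular, and so is the $\mu$-eigenspace $V_0^*$. The form pairs $V_0$ perfectly with $V_0^*$, and $Y=(V_0\oplus V_0^*)^\perp$ is the sum of the other primary components.

If $\mathcal O$ has a member other than $V_0$, $V_0^*$ and $V_0^t$, then (P2) is available. Otherwise, as $|\mathcal O|$ is even exactly when $t$ moves $V_0$, one of the following holds.
\begin{itemize}
\item $\mathcal O=\{V_0\}$. We obtain (P1) with $w\in V_0^*\cap v^\perp$ if $d\geq2$, and with $w\in Y$ if $d=1$.
\item $\mathcal O=\{V_0,V_0^t\}$ with $V_0^t\notin\{V_0,V_0^*\}$. Then $(V_0^*)^t$ is the component paired with $V_0^t$. It is totally singular and lies in $Y\cap W'$, so (P1) is available.
\item $\mathcal O=\{V_0,V_0^*\}$ and $V_0^t=V_0^*$. Then $W'=Y$, so we may assume that $Y$ is anisotropic. If $d\geq3$, then $\dim(V_0^*\cap v^\perp)\geq2$ and (P2) is available. Otherwise $V$ is unitary, $n=5$ and $d=2$. Take $0\neq w\in V_0^*\cap v^\perp$. The $q^2-1$ points $\la v+\beta w\ra$ with $\beta\in F^*$ can be fixed only by $t$. As $t$ moves $\la v\ra$, it fixes at most $q+1$ points of $\la v,w\ra$. Since $q^2-1>q+1$, this is a contradiction.\qedhere
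\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{points}$]
In the linear case, Lemma~\ref{perturb} leaves at most $p-1$ unipotent and at most $e-1$ non-linear representatives. The fixed points of a unipotent element lie in a hyperplane. So Theorem~\ref{LS} gives
\[
\sum_i\fpr(x_i)\leq\frac{p-1}{q}+\frac{4(e-1)}{3q}<1,
\]
a contradiction.

Now let $V$ be unitary or orthogonal, and let $x$ be a semisimple representative. Since $\dim W_x<n/2$, every lift $\hat y$ commutes with $\hat x$ and preserves $W_x$. If $|x|$ is odd, then $|x|$ divides $q+1$, the element $\hat x$ is irreducible on $W_x$, and $|W_x|=q^2$. In this case the fixed points of $x$ depend only on $W_x$. So, by irredundancy, the $j$ semisimple representatives of odd order give distinct subspaces $W_1,\ldots,W_j$. By irreducibility, any two of the subspaces $W_x$ are equal or orthogonal; this includes $W_t$ if $t$ is semisimple. Let $V'$ be the orthogonal complement of their sum.

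A unipotent representative lifts to an isometry of order $p$, and this lift is trivial on every $W_x$. Indeed, for odd $p$ the isometry group of $W_x$ is a $p'$-group, and for $p=2$ the centralizer of $\hat x$ in $\GL(W_x)$ has odd order. So the lift is non-trivial on $V'$.

\smallskip
\noindent\textsc{Case $q=2$.} The representatives are $j\leq2$ elements of order $3$ and possibly $t$. The dimension of $V'$ is at least $3$ in the unitary case and at least $4$ in the orthogonal case. In these dimensions the projective semisimilarity group is faithful on the singular points and on the non-singular points. Also $t$, being unipotent or non-linear, acts non-trivially on the points of $V'$. So there is $0\neq v'\in V'$ such that $Q(v')=c+j$ and $t$ moves $\la v'\ra$. Adding a non-zero vector from each $W_i$ gives a point of $\Omega$ moved by every representative.

\smallskip
\noindent\textsc{Case $q=3$.} Here $j=f=0$ and $u\leq2$. Theorems~\ref{BG} and~\ref{LS} give $\sum_i\fpr(x_i)\leq4/9+2/4<1$.

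\smallskip
\noindent\textsc{Case $q\geq4$ and $j\leq1$.} Now $h\leq2+u+f$. If $e\geq2$, then Lemma~\ref{count} gives $h<3q/4$, and Theorem~\ref{LS} applies. So let $q=p\geq5$.

View $Q$ as a non-degenerate quadratic form over $\F_q$, of dimension $N\geq7$. For an $\F_q$-subspace $X$ and a non-trivial additive character $\psi$,
\[
\Bigl|\sum_{v\in X}\psi(Q(v))\Bigr|^2\leq|X|\,|X\cap X^\perp|\leq q^N.
\]
So the number of $v\in X$ with $Q(v)=c$ differs from $|X|/q$ by at most $q^{N/2}$. The fixed space of a unipotent isometry $\hat y\neq1$ has $\F_q$-codimension at least $2$, as $q$ is odd. Therefore
\[
\fpr(y)\leq\frac{q^{N-3}+q^{N/2}}{q^{N-1}-q^{N/2}-1}<\frac{3}{2q^2},
\qquad\text{and so}\qquad
\sum_i\fpr(x_i)\leq\frac{8}{3q}+\frac{3(q-1)}{2q^2}<1.
\]

\noindent\textsc{Case $q\geq4$ and $j\geq2$.} There are at most $p-1$ unipotent representatives, so some $v'\in V'$ is fixed by none of their lifts. Form $v$ by adding to $v'$ a non-zero vector from each of the distinct subspaces $W_x$. The form $Q$ takes every non-zero value on $W_1$ and on $W_2$, and $\F_q^*+\F_q^*=\F_q$. So we can arrange that $Q(v)=c$. Every linear representative moves $\la v\ra$.

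The representative belonging to $W_1$ generates over $F$ a field $K\cong\F_{q^2}$ of endomorphisms of $W_1$. Let $R\leq K^*$ have order $q+1$, and let it act trivially on $W_1^\perp$. Then $R$ consists of isometries. The $R$-orbit of $\la v\ra$ is a regular orbit in $\Omega$, and all its points are moved by the linear representatives.

A non-linear representative $y$ of order $s$ induces an automorphism of $K$ of order $s$. It normalizes $R$, and so fixes at most $|C_R(y)|$ points of this orbit. This number is at most $2$ if $s=2$, and is $q^{1/s}+1$ if $s$ is odd. Altogether at most $2+f(q^{1/3}+1)$ points of the orbit are fixed. This is less than $q+1$, because $f\leq e-1$, and $q\geq8$ when $f>0$. This final contradiction completes the proof.
\end{proof}

\section{Case (ii): action on quadratic forms}

\begin{proposition}\label{forms}
Let $T=\Sp_n(q)$ with $q$ even and $n\geq6$, and let $\Omega$ consist of the forms of type $\eps$. If an admissible family in $\Aut(T)$ covers $\Omega$, then $(n,q,\eps)=(6,2,-)$ and the family has members of orders $2$, $3$ and $3$.
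\end{proposition}
\begin{proof}
Here $\Aut(T)$ itself acts semilinearly on $V$. As before, we may assume that the fixed point sets of the representatives form an irredundant cover. Let $x\in T$ be a representative of odd order, and write $V=V_0\perp W$ with $V_0=C_V(x)$ and $W=[V,x]$. Take $Q_0\perp Q_W\in\Omega$ fixed by $x$ alone.

Since $C_W(x)=0$, the form $Q_W$ is the only $x$-invariant form on $W$ with the given polarization. So $A$ fixes $Q_W$, and the other representatives move $Q_0$. Replacing $Q_W$ by another form of the same type would therefore give an element of $\Omega$ moved by every representative. On a $2d$-space there are $q^d(q^d\pm1)/2$ forms of type $\pm$. Hence $q=2$, $\dim W=2$, $|x|=3$ and $Q_W$ has minus type.

If $q\geq4$, it follows that $j=0$ and $h\leq1+f\leq e<3q/4$, contrary to Theorem~\ref{LS}. So $q=2$ and $V=V'\perp W_1\perp\cdots\perp W_j$, where $j\leq2$ and the $W_i$ are the $2$-spaces belonging to the representatives of order $3$. The involution $t$ is trivial on each $W_i$, and hence non-trivial on $V'$.

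Take a form of plus type on each $W_i$, and a form of type $\eps$ on $V'$ that is moved by $t$. Their sum lies in $\Omega$ and is moved by every representative. The group $\Sp(V')$ is faithful on the forms of type $\eps$ unless $\dim V'=2$ and $\eps=-$. So this construction fails only if $t$ exists, $n=6$, $j=2$ and $\eps=-$.
\end{proof}

By the classification of the finite simple groups, Propositions~\ref{alt}--\ref{exceptional}, Section~\ref{sec:small} and Propositions~\ref{nonsubspace}, \ref{reduction}, \ref{points} and~\ref{forms} together prove Theorem~\ref{AS}.

\section{Sharpness and point stabilizers}

\begin{proof}[Proof of the converse in Theorem~$\ref{main}$]
By letting $H$ act on one coordinate, we may take $r=1$.

In~(a), let $H=\Sym(2)\times\Sym(3)$ if $k=1$, and $H=\Sym(2)\times\Sym(3)^2\times\Alt(5)^{k-2}$ if $k\geq2$, with the factors having disjoint supports. Then $H\leq\Sym(m)$ satisfies~\eqref{star}. Every $k$-set misses the support of one of the $k+1$ factors, so no orbit is faithful.

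In~(b), write $\F_2^6=W_1\perp W_2\perp W_3$ with each $W_i$ a symplectic $2$-space. Let $H=\Sp(W_1)\times\Sp(W_2)\times\la t\ra$, where $t\in\Sp(W_3)$ is an involution. Then $H\cong\Sym(3)^2\times C_2$ satisfies~\eqref{star}. Each of the $28$ forms of minus type restricts on some $W_i$ to the unique form of minus type, and is then fixed by the $i$th factor. Moreover, $H$ preserves the form that has minus type on all three $W_i$. Each of its $27$ non-zero singular vectors has a zero component, and is fixed by the corresponding factor. So $H$ has no faithful orbit in either action.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{sharp}$]
We first find an elementary abelian normal $p$-subgroup $M$, a non-zero free $\F_p[H/M]$-module $V$ of finite rank, and $H$-homomorphisms $\varphi_0,\varphi_1\colon M\to V$ such that
\[
\ker\varphi_0\cap\ker\varphi_1=1\quad\text{and}\quad\ker(\varphi_0+c\varphi_1)\neq1\ \text{ for every }c\in\F_p.
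\]
Recall that every finite module for a finite group over $\F_p$ embeds in a free module.

If two minimal normal $p$-subgroups are $H$-isomorphic, let $M\cong W\times W$ be their product. Embed $W$ in $V$, and let $\varphi_0$ and $\varphi_1$ be the two projections. Otherwise, choose distinct minimal normal $p$-subgroups $M_c$ for $c\in\F_p$. Their product $M$ is direct. Let $\varphi_1$ be an embedding of $M$ in $V$, and define $\varphi_0=-c\varphi_1$ on $M_c$.

Since $V$ is free, $H^2(H/M,V)=0$. By the inflation--restriction sequence, each $\varphi_i$ extends to a $1$-cocycle $\gamma_i\colon H\to V$. Let $H$ act affinely on $V\oplus\F_p$ by
\[
(v,c)^g=\bigl(v^g+\gamma_0(g)+c\gamma_1(g),\,c\bigr).
\]
As $H/M$ is faithful on $V$, the kernel of this action is $\ker\varphi_0\cap\ker\varphi_1=1$. Every orbit lies in a hyperplane $V\times\{c\}$, and $\ker(\varphi_0+c\varphi_1)$ fixes that hyperplane pointwise.
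\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
By Theorem~\ref{main} we may assume that $G$ is as in~(a) or~(b), and we may take the point to be $\alpha=(\delta,\ldots,\delta)$. Then $T_\delta^r\leq G_\alpha\leq L_\delta\wr\Sym(r)$. In each case $L_\delta$ has a faithful orbit $\Gamma$ on which $T_\delta$ is transitive. In~(a) it consists of the $k$-sets meeting $\delta$ in $k-1$ points. In~(b) it is the suborbit of length $16$ or $27$, respectively. Then $\Gamma^r$ is a faithful orbit of $G_\alpha$.
\end{proof}

\end{document}
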